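# Injective Schur modules: a short proof by Frobenius twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donkin and Geranios determined the partitions $\lambda$ for which the Schur module $\nabla(\lambda)$ of a classical or quantum general linear group is injective as a polynomial module. We give a short proof, valid for every field and every parameter. The main observation is that if $\nabla(\lambda)$ is injective, then $\dim\operatorname{Hom}(M,\nabla(\lambda))$ can be read from the character of $M$. Taking $M$ to be a Weyl module tensored with a Frobenius twist yields Carter's hook condition directly.

## 1. The theorem and its earlier proofs

Let $K$ be a field of characteristic $p\ge 0$ and let $q\in K^\times$. Let $G$ be the Dipper–Donkin quantum general linear group of degree $n$ with parameter $q$, and let $\dot G$ be the classical group $GL_n$, the case $q=1$. A dot marks objects attached to $\dot G$.

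Let $l\ge2$ be least with $1+q+\dots+q^{l-1}=0$. If there is no such $l$, all modules are semisimple [D1, §4(8)] and every $\nabla(\lambda)$ is injective. We therefore assume that $l$ exists. Put
$$\mathcal M=\{l,\,lp,\,lp^2,\dots\}\ \text{ if }p>0,\qquad \mathcal M=\{l\}\ \text{ if }p=0.$$
For $h\geq1$, let $\nu(h)$ be the number of elements of $\mathcal M$ dividing $h$. When $q=1$ this is the $p$-adic valuation.

Write $\Lambda^+(n)$ for the set of partitions with at most $n$ parts. A partition $\kappa$ is *$l$-restricted* if $\kappa_i-\kappa_{i+1}<l$ for all $i$. It is an *$l$-core* if none of its hook lengths is divisible by $l$. Its *Steinberg index* $\operatorname{st}_l(\kappa)$ is the largest $s\ge0$ such that $\kappa_i-\kappa_{i+1}=l-1$ for $1\le i\le s$.

Throughout, "injective" means injective in the category of polynomial modules.

**Theorem** ([DG, Propositions 2.14 and 2.20, Remark 2.21]). *Let $\lambda\in\Lambda^+(n)$, and write $\lambda=\kappa+l\tau$ with $\kappa,\tau$ partitions and $\kappa$ $l$-restricted. The following are equivalent.*

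* **(a)** *$\nabla(\lambda)$ is injective.*
* **(b)** *(Carter's condition) $\nu$ is constant on the hook lengths in each column of $\lambda$.*
* **(c)** *$\kappa$ is an $l$-core, $\operatorname{len}(\tau)\le\operatorname{st}_l(\kappa)+1$, and $\dot\nabla(\tau)$ is injective for $\dot G$.*

In [DG], condition (b) also asks that $\lambda$ be $l$-regular. This is automatic, because $l$ equal nonzero parts give a column containing hook lengths $1$ and $l$.

### Earlier proofs

I know of two proofs in this generality.

*By Gram determinants.* Ringel duality turns (a)⇔(b) into the classification of irreducible Weyl modules [DG, Remark 2.22]. For $q=1$ that classification goes back to Jantzen [Jan], and the version for Specht modules is due to James [J] and James–Murphy [JMu]. The quantum case is due to James–Mathas [JMa]; see also [M, Theorem 5.39]. Mathas–Soriano [MS, §3] put the underlying sum formula in a form that applies directly to projective Weyl modules. The deduction from the sum formula is short, but only because its coefficients are already differences of valuations of hook lengths. The work lies in proving the formula, by deforming over a discrete valuation ring and evaluating Gram determinants.

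*By the infinitesimal subgroup $G_1$.* Donkin and Geranios [DG] prove (a)⇔(c) through seven lemmas, and then reach (b) by further inductions. Besides the general facts listed in §2 below, they use:

* the $G_1$-socles of induced and injective modules, and a tensor factorisation of injectives, from [DG′];
* the self-duality of injective hulls of restricted simple modules;
* the $G_1$-injectivity of the Steinberg module, and the Andersen–Haboush isomorphism;
* the converse part of the block theorem, to see that a partition alone in its block is a core.

### What is new

The theorem is known; the contribution is the proof. It uses only the facts of §2. All of them are also used in [DG], and none mentions hook lengths. It needs neither the sum formula nor any of the four items above.

The proof of (a)⇒(b) in §3 is, to my knowledge, new. It uses no induction and no block theory, and it treats all $m\in\mathcal M$ at once. The proof of (b)⇒(a) in §4 keeps the idea of removing the first column from [DG], but replaces the structure theory of injective modules by one character identity. The equivalence with (c), in §5, is then an inspection of hook lengths.

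## 2. Standard facts

General references are [D1] and [D2]. All modules are finite dimensional. Put $\rho=(n-1,\dots,1,0)$ and $A_\gamma=\det(x_i^{\gamma_j})$, so that the Schur polynomial is $s_\mu=A_{\mu+\rho}/A_\rho$. We write $f(x^m)$ for $f(x_1^m,\dots,x_n^m)$. Congruences between weights are coordinatewise, and $\le$ is the dominance order.

**(F1) Highest weights.** The simple modules of the Borel subgroup $B$ are the one-dimensional modules $K_\gamma$, $\gamma\in\mathbb Z^n$. The module $\nabla(\gamma)=\operatorname{ind}_B^GK_\gamma$ is zero unless $\gamma$ is dominant. If $\gamma$ is dominant, it has simple socle $L(\gamma)$, and its other composition factors have highest weights below $\gamma$.

The simple polynomial modules are the $L(\mu)$ with $\mu\in\Lambda^+(n)$. For such $\mu$, the module $\nabla(\mu)$ and its contravariant dual, the Weyl module $\Delta(\mu)$, are polynomial with character $s_\mu$. Frobenius reciprocity and a comparison of head and socle give
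$$\dim\operatorname{Hom}_B(\Delta(\mu),K_\gamma)=\dim\operatorname{Hom}_G(\Delta(\mu),\nabla(\gamma))=\delta_{\mu\gamma}\qquad(\gamma\in\mathbb Z^n).\tag{1}$$

**(F2) Frobenius twists** [D2, Chapter 3]. Raising the coordinate functions to the $l$th power defines a morphism $F:G\to\dot G$. If $V$ is a polynomial $\dot G$-module with character $f$, its pull-back $V^F$ is a polynomial $G$-module with character $f(x^l)$. When $p>0$ we may compose $F$ with powers of the Frobenius morphism of $\dot G$. Thus $f(x^m)$ is the character of a polynomial $G$-module for every $m\in\mathcal M$.

Section 3 uses only (F1) and (F2). For the remaining facts, let $\lambda,\mu\in\Lambda^+(n)$ and write $[\mu:\lambda]$ for the composition multiplicity $[\nabla(\mu):L(\lambda)]$.

**(F3) Reciprocity** [D1, §4(6)], [D2, 4.2(6)]. Let $I(\lambda)$ be the polynomial injective hull of $L(\lambda)$. Then $I(\lambda)/\nabla(\lambda)$ is filtered by the $\nabla(\mu)$ with $\mu>\lambda$, each occurring $[\mu:\lambda]$ times. The number $[\mu:\lambda]$ does not depend on $n$, provided both partitions have at most $n$ parts.

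**(F4) Linkage.** If $[\mu:\lambda]\ne0$, then $\mu+\rho$ is congruent modulo $l$ to a permutation of $\lambda+\rho$.

This says that $\mu$ and $\lambda$ have the same $l$-core. It is the easy half of the block theorem; see [DJ1] and [C]. It follows from the scalars by which symmetric polynomials in the Jucys–Murphy elements act, and does not require the sum formula.

**(F5) Steinberg's tensor product theorem** [D2, 3.2(5)]. If $\sigma,\eta\in\Lambda^+(n)$ and $\sigma$ is $l$-restricted, then $L(\sigma+l\eta)\cong L(\sigma)\otimes\dot L(\eta)^F$.

## 3. Injectivity implies Carter's condition

Let $P_h=x_1^h+\dots+x_n^h$.

**Lemma 1.** *Suppose that $\nabla(\lambda)$ is injective. Let $\mu\in\Lambda^+(n)$ and $m\in\mathcal M$, and let $h$ be a positive multiple of $m$. If $s_\lambda$ has nonzero coefficient in the Schur expansion of $s_\mu P_h$, then $\lambda\equiv\mu\pmod m$.*

*Proof.* For every polynomial module $M$,
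$$\dim\operatorname{Hom}_G(M,\nabla(\lambda))=\text{the coefficient of }s_\lambda\text{ in }\operatorname{ch}M.\tag{2}$$
Indeed, both sides are additive on short exact sequences, the left side by injectivity. By (1) they agree on the Weyl modules, whose classes span the Grothendieck group by (F1).

The symmetric polynomial $P_{h/m}$ is an integer combination of Schur polynomials, and $P_h=P_{h/m}(x^m)$. So by (F2), $P_h$ is the difference of the characters of two polynomial $G$-modules with all weights in $m\mathbb Z^n$. For one of these modules, say $W$, the coefficient of $s_\lambda$ in $s_\mu\operatorname{ch}W$ is nonzero. By (2) and Frobenius reciprocity,
$$\operatorname{Hom}_B(\Delta(\mu)\otimes W,K_\lambda)\cong\operatorname{Hom}_G(\Delta(\mu)\otimes W,\nabla(\lambda))\neq0 .$$
Hence some $B$-composition factor $K_\gamma$ of $W$ satisfies
$$0\ne\operatorname{Hom}_B(\Delta(\mu)\otimes K_\gamma,K_\lambda)\cong\operatorname{Hom}_B(\Delta(\mu),K_{\lambda-\gamma}).$$
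By (1), $\lambda-\mu=\gamma\in m\mathbb Z^n$. ∎

Call the entries $\beta_1>\dots>\beta_n$ of $\lambda+\rho$ the *beads* of $\lambda$, and call the other nonnegative integers *gaps*. The hook length of the node $(i,j)$ is $\beta_i-g$, where $g=n+j-1-\lambda'_j\ge0$ and $\lambda'$ is the transpose of $\lambda$. This difference is positive for $i\le\lambda_j'$ and negative for $i>\lambda'_j$. So $g$ is a gap, and the hook lengths in column $j$ are the numbers $b-g$, for the beads $b>g$.

**Proof of (a)⇒(b).** Fix $m\in\mathcal M$, and read all congruences modulo $m$. We first show:

> (∗) If $g$ is a gap and $b>g$ is a bead with $b\equiv g$, then every bead between $g$ and $b$ is congruent to $g$.

Let $b=\beta_i$, let $\beta_k$ be the least bead greater than $g$, and put $h=b-g$. Moving the bead $b$ to $g$ defines $\mu\in\Lambda^+(n)$:
$$\mu+\rho=(\beta_1,\dots,\beta_{i-1},\ \beta_{i+1},\dots,\beta_k,\ g,\ \beta_{k+1},\dots,\beta_n).$$
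Writing $\epsilon_j$ for the unit vectors, we have the identity behind the Murnaghan–Nakayama rule,
$$A_{\mu+\rho}\,P_h=\sum_{j=1}^nA_{\mu+\rho+h\epsilon_j}.$$
The term $j=k$ is $\pm A_{\lambda+\rho}$. Every other term still has $g$ among its exponents, so it does not contribute to $A_{\lambda+\rho}$. Thus $s_\lambda$ has coefficient $\pm1$ in $s_\mu P_h$, and Lemma 1 gives $\lambda+\rho\equiv\mu+\rho$. In coordinates $i,\dots,k$ this reads
$$\beta_i\equiv\beta_{i+1}\equiv\dots\equiv\beta_k\equiv g,$$
which proves (∗).

With $g$ and $b$ as in (∗), consider now a bead $c>b$. Since $b-g\ge m$, there is an integer $g'\equiv c$ with $g\le g'<b$. If $g'$ is a bead, then $c\equiv g'\equiv g$ by (∗). If $g'$ is a gap, then (∗) applied to $g'<c$ gives $c\equiv b\equiv g$.

So if one hook length in a column is divisible by $m$, then all of them are. This holds for every $m\in\mathcal M$, which gives (b). ∎

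*Example.* Take $q=1$ and $p=n=2$. The natural module tensored with its second Frobenius twist has character $s_{(1)}P_4=s_{(5)}-s_{(3,2)}$. By (2), $\nabla(3,2)$ is not injective.

The last step of Lemma 1 is the modular form of a classical fact: every highest weight in $V(\mu)\otimes W$ is $\mu$ plus a weight of $W$. The argument with $g'$ is an abacus version of a step in [BV, §2].

## 4. Carter's condition implies injectivity

**Lemma 2.** *Let $\lambda,\mu\in\Lambda^+(n)$ with $[\mu:\lambda]\ne0$. Suppose that $\lambda_n>0$ and that $\nu$ takes the same value $s$ on all beads of $\lambda$. Then $\mu_n>0$.*

*Proof.* We use induction on $s$, for all $q$ simultaneously. If $s=0$, no bead of $\lambda$ is divisible by $l$. By (F4) the same holds for the last bead of $\mu$, which is $\mu_n$. So $\mu_n>0$.

Let $s>0$. All beads of $\lambda$ are divisible by $l$, and by (F4) so are all beads of $\mu$. Hence there are $\tilde\lambda,\tilde\mu\in\Lambda^+(n)$ with
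$$\lambda+\rho=l(\tilde\lambda+\rho),\qquad\mu+\rho=l(\tilde\mu+\rho).$$

Put $\sigma=(l-1)\rho$. If $[\sigma:\eta]\ne0$, then by (F4) the beads of $\eta$ are $n$ distinct nonnegative multiples of $l$. They have the same sum as the entries of $\sigma+\rho=l\rho$, which forces $\eta=\sigma$. Therefore $\operatorname{ch}L(\sigma)=s_\sigma=A_{l\rho}/A_\rho$. By (F5),
$$s_\mu=\frac{A_{l\rho}}{A_\rho}\cdot\frac{A_{l(\tilde\mu+\rho)}}{A_{l\rho}}
=\operatorname{ch}L(\sigma)\cdot s_{\tilde\mu}(x^l)
=\sum_\eta\,[\dot\nabla(\tilde\mu):\dot L(\eta)]\ \operatorname{ch}L(\sigma+l\eta).$$
Since $\lambda=\sigma+l\tilde\lambda$, we get $[\dot\nabla(\tilde\mu):\dot L(\tilde\lambda)]=[\mu:\lambda]\ne0$.

If $p=0$, then $\dot\nabla(\tilde\mu)$ is simple, so $\mu=\lambda$. If $p>0$, the beads of $\tilde\lambda$ are positive and all have $p$-adic valuation $s-1$. The induction hypothesis for $q=1$ gives $\tilde\mu_n>0$, so $\mu_n=l\tilde\mu_n>0$. ∎

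The character identity above is the numerical form of the well-known equivalence, given by $V\mapsto L(\sigma)\otimes V^F$, between $\dot G$-modules and the Steinberg component of $G$.

**Proof of (b)⇒(a).** By (F3) it suffices to show that if $\lambda$ satisfies (b) and $[\mu:\lambda]\ne0$, then $\mu=\lambda$. We use induction on $|\lambda|$; the case $\lambda=0$ is trivial.

Since $\mu\ge\lambda$, we have $\operatorname{len}(\mu)\le\operatorname{len}(\lambda)$. So by (F3) we may take $n=\operatorname{len}(\lambda)$. The beads of $\lambda$ are then the hook lengths in its first column, and Lemma 2 gives $\mu_n>0$.

Put $\omega=(1^n)$. Tensoring with the one-dimensional determinant module shows that
$$[\mu-\omega:\lambda-\omega]=[\mu:\lambda]\neq0.$$
The partition $\lambda-\omega$ satisfies (b), because deleting the first column changes no other hook length. By induction, $\mu=\lambda$. ∎

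## 5. The explicit form

For $p=0$, the combinatorial equivalence below is also in [BV, §§2–3].

**Proof of (b)⇔(c).** Label a column of $\lambda$ by $(k,u)$, where $k$ is its length and $u$ is its bottom hook length. The labels that occur are those with $1\le u\le\lambda_k-\lambda_{k+1}$, and the hook lengths in column $(k,u)$ are
$$h^\lambda_i(k,u)=u+\lambda_i-\lambda_k+k-i\qquad(1\le i\le k).$$

Put $t=\operatorname{len}(\tau)$. The inequality $t\le\operatorname{st}_l(\kappa)+1$ in (c) says that
$$\kappa_i-\kappa_{i+1}=l-1\qquad(1\le i<t).\tag{3}$$
Condition (b) also implies (3). Indeed, if $t>0$ then $\lambda$ has a column $(t,l)$. By (b) all its hook lengths are divisible by $l$, and hence so are their successive differences $\lambda_i-\lambda_{i+1}+1$.

We may therefore assume (3). For $i\le k\le t$ we then have
$$h_i^\lambda(k,u)=u+l(\tau_i-\tau_k+k-i),\qquad h_i^\kappa(k,u)=u+l(k-i).\tag{4}$$
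The columns of $\lambda$ are of three kinds.

1. **$k\le t$ and $l\nmid u$.** By (4), $\nu$ is zero on the whole column.

2. **$k\le t$ and $u=lv$.** Here $v$ ranges over $1\le v\le\tau_k-\tau_{k+1}$, and $h_i^\lambda(k,u)=l\,h_i^\tau(k,v)$ by (4). If $p>0$, then $\nu$ is constant on each of these columns exactly when $\tau$ satisfies (b) for $q=1$. By §§3–4, this means that $\dot\nabla(\tau)$ is injective. If $p=0$, then $\nu=1$ on all these columns, and $\dot\nabla(\tau)$ is always injective.

3. **$k>t$.** Here $\lambda_k-\lambda_{k+1}=\kappa_k-\kappa_{k+1}<l$. So $\lambda$ and $\kappa$ have the same such labels, their hook lengths there are congruent modulo $l$, and $\nu(u)=0$. Thus $\nu$ is constant on each of these columns exactly when no column of $\kappa$ of length greater than $t$ has a hook length divisible by $l$. The shorter columns of $\kappa$ have none, by (4) and $0<u<l$. So the condition is that $\kappa$ is an $l$-core.

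Together these give (b)⇔(c), and the theorem is proved. ∎

## 6. Consequences

The remaining results of [DG] now follow.

**Digit form** ([DG, Corollaries 2.15–2.17]). If $p=0$, the last condition in (c) always holds. If $p>0$, write
$$\lambda=\kappa^0+l\kappa^1+lp\,\kappa^2+lp^2\kappa^3+\cdots,$$
where $\kappa^i$ is $e_i$-restricted, $e_0=l$, and $e_i=p$ for $i\ge1$. Iterating (c) shows that *$\nabla(\lambda)$ is injective if and only if each $\kappa^i$ is an $e_i$-core and $\operatorname{len}(\kappa^j)\le\operatorname{st}_{e_i}(\kappa^i)+1$ for all $0\le i<j$.* (The indices in [DG, Corollary 2.17] should likewise start at $0$, as their Example 2.18(ii) shows.)

**Weyl modules** ([DG, Corollary 2.19]). By contravariant duality, $\Delta(\lambda)$ is a projective polynomial module if and only if $\lambda$ satisfies (b).

**Specht modules** ([DG, Proposition 3.2]; see [H] for $q=1$). *If $\lambda$ satisfies (b), then the Specht module $\operatorname{Sp}(\lambda)$ of the Hecke algebra is the Young module $Y(\lambda)$. Conversely, if $l\ge3$ and $\operatorname{Sp}(\lambda)$ is a Young module, then $\lambda$ satisfies (b).*

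For completeness we repeat the deduction from [DG]. Take $n\ge|\lambda|$. The Schur functor is exact and sends $\nabla(\lambda)$ to $\operatorname{Sp}(\lambda)$ and $I(\lambda)$ to $Y(\lambda)$ [D2, §§4.4–4.5]. This gives the first statement.

Now suppose that $\operatorname{Sp}(\lambda)\cong Y(\mu)$. By (F3), $I(\mu)$ has a submodule $\nabla(\mu)$ and a quotient $\nabla(\eta)$ with $\eta\ge\mu$, and we can take $\eta>\mu$ unless $I(\mu)=\nabla(\mu)$. So there are nonzero maps $\operatorname{Sp}(\mu)\to\operatorname{Sp}(\lambda)$ and $\operatorname{Sp}(\lambda)\to\operatorname{Sp}(\eta)$. For $l\ge3$, a nonzero map $\operatorname{Sp}(\alpha)\to\operatorname{Sp}(\gamma)$ forces $\alpha\ge\gamma$ [DJ2, Corollary 8.6]. Hence $\mu\ge\lambda\ge\eta\ge\mu$. So $\lambda=\mu=\eta$, and $\nabla(\lambda)$ is injective.
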